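# Free expansion of the Fermi gas at unitarity: Local shear viscosity from a single cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expansion of a unitary Fermi gas is usually regarded as a measurement of the shear viscosity averaged over the cloud. We show that one elongated cloud determines the local viscosity $\eta(\mu,T)$ at every chemical potential that occurs on its long axis. We construct an observable that vanishes in ideal flow and, in viscous flow, equals the local viscosity times a known function of time. This relation has four properties: i) at leading order in the expansion time it is exact for any trap and any size of the transport coefficients; ii) to first order in dissipation it holds at all times, up to an explicitly bounded error quadratic in the trap aspect ratio $\lambda$; iii) it includes reheating and needs neither the function $P(n,T)$ nor an ansatz for $\eta$; iv) for $\lambda\to0$ the first order result does not depend on how $\eta(n,T)$ is cut off in the dilute corona, and it extends to the superfluid phase.

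## I. Introduction

A two-component Fermi gas with infinite scattering length is scale invariant and flows with very little friction [1]. Its shear viscosity can be written as $\eta=\alpha_n n$, where $n$ is the density and $\alpha_n$ is a universal function of the reduced temperature. A standard probe of this function is the expansion that follows when a deformed trap is switched off.

Schäfer [2] solved the Navier-Stokes equations for this problem numerically. He found that reheating is important, that the equation of state matters only through $P=\frac23{\cal E}_0$, and that the radii respond mostly to the cloud average $\langle\alpha_n\rangle$. Experiments have been analyzed accordingly, using a scaling ansatz with $\langle\alpha_n\rangle$ as the transport parameter [3,4]. This average has two drawbacks. It mixes all reduced temperatures present in the trap. It also diverges unless it is cut off in the corona, because at low density $\eta$ tends to a constant $\eta_\infty\propto T^{3/2}$ [5].

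Later work recovered the local viscosity by unfolding data from many clouds. Joseph, Elliott and Thomas [6] inverted cloud averages iteratively, using a cutoff radius matched to kinetic theory. Bluhm, Hou and Schäfer [7] fitted a density expansion of $\eta$ using anisotropic fluid dynamics [8] and the measured equation of state. The two reconstructions differ at intermediate temperatures. Below $T_c$, Hou and Schäfer [9] constrained a one-parameter ansatz. Box potentials avoid the averaging [10–12], and have recently been used to study higher flow harmonics [13]. A box realizes one reduced temperature per sample, and in sound damping $\eta$ has to be separated from the thermal conductivity.

Our goal is to show that the averaging comes from the choice of observable. If the transverse width is resolved along the long axis, the inverse problem has an explicit solution. We build on two earlier ideas. One is the observation of Ho and Zhou [14], used by Nascimbène et al. [15], that the line density of a harmonically trapped gas gives the pressure on the axis. The other is the moment method of [3,4], which we apply to individual slices without assuming a linear velocity field. To our knowledge the resulting formula for a local transport coefficient is new.

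Sect. II gives the hydrodynamic equations, and Sect. III defines the observable and states the result. Sect. IV contains the relations that are exact in the viscosity. We derive the first order result in Sect. V, extend it in Sect. VI, and discuss its limitations in Sect. VII. The error estimates are in the appendix. The work is entirely analytic.

## II. Dissipative hydrodynamics

We set $\hbar=k_B=m=1$ and write all sums explicitly. Scale invariance implies that the pressure is $\frac23$ of the internal energy density ${\cal E}_0$, and that the bulk viscosity vanishes [16]. In the normal phase, with $D_t=\partial_t+\vec v\cdot\vec\nabla$,

$$
D_tn=-n\vec\nabla\cdot\vec v,\qquad nD_tv_j=-\nabla_jP-\sum_l\nabla_l\,\delta\Pi_{jl},
\tag{1}
$$

$$
D_tP+\frac53P\,\vec\nabla\cdot\vec v=\frac{\eta}{3}\sum_{jl}\sigma_{jl}^2+\frac23\vec\nabla\cdot(\kappa\vec\nabla T).
\tag{2}
$$

Here $\delta\Pi_{jl}=-\eta\sigma_{jl}$, $\sigma_{jl}=\nabla_jv_l+\nabla_lv_j-\frac23\delta_{jl}\vec\nabla\cdot\vec v$, and $\kappa$ is the thermal conductivity. The ratio $\alpha_n$ depends only on $P/n^{5/3}$, so it is constant along an ideal flow.

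We allow any thermodynamically stable, scale invariant equation of state. The function $\alpha_n$ is arbitrary, except that it is cut off smoothly in the corona, so that $\eta$ and its derivatives with respect to $\mu$ are $O(n)$ as $n\to0$. We consider smooth solutions for which surface terms at infinity vanish. "First order" means linear in a common prefactor of $\eta$ and $\kappa$, at fixed cutoff.

## III. Initial conditions and observables

The gas starts at rest, at temperature $T_0$, in the potential $\frac12\sum_j\omega_j^2x_j^2$. The long axis is $z$, and $\lambda=\omega_z/\min(\omega_x,\omega_y)$. The ideal flow is the scaling solution [2,17]

$$
n=\frac{n_0}{J},\quad P=\frac{P_0}{J^{5/3}},\quad v_j=\frac{\dot b_j}{b_j}x_j,\quad
\ddot b_j=\frac{\omega_j^2}{b_jJ^{2/3}},
\tag{3}
$$

with $J=b_xb_yb_z$, $b_j(0)=1$ and $\dot b_j(0)=0$. Its temperature is uniform at all times. Throughout, $b_j$ denotes this ideal solution.

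We use comoving coordinates $q_j=\omega_jx_j/b_j$ and write $\partial_j=\partial/\partial q_j$. The initial profiles $n_0,P_0,\eta_0$ are functions of $\mu=\mu_0-q^2/2$, and

$$
\partial_jP_0=-q_jn_0 .
\tag{4}
$$

For any function $\phi(\mu)$ that decays at low density, $\int d^2q\,\phi=2\pi\int_{-\infty}^{\mu_0-q_z^2/2}\phi\,d\mu$, where $d^2q=dq_xdq_y$. Hence

$$
\partial_z\int d^2q\,\phi=-2\pi q_z\,\phi_{\rm ax},\qquad \phi_{\rm ax}\equiv\phi(\mu_0-q_z^2/2).
\tag{5}
$$

For $i=x,y$ we define the line density, the second moment of a slice, and a combination of the two:

$$
\bar n=\int d^2q\,Jn,\qquad M_i=\int d^2q\,q_i^2Jn,\qquad
\Delta_i(q_z,t)=-\bar n-\frac{\partial_zM_i}{q_z}.
\tag{6}
$$

A single absorption image taken along $y$ gives $\Delta_x$. In ideal flow equ. (4) implies $\bar n=2\pi P_{\rm ax}$ and $M_i=\int d^2q\,P_0$. Equ. (5) then gives $\Delta_i=0$ for every equation of state.

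The time dependence of the viscous signal is fixed by the trap frequencies. Let

$$
c_j=\frac{b_j^2}{\omega_j^2},\quad
\sigma_j=\frac{2\dot b_j}{b_j}-\frac{2\dot J}{3J},\quad
h=\frac13\int_0^tdt'J^{2/3}\sum_j\sigma_j^2,\quad
f_j=\frac{h}{J^{2/3}}-\sigma_j .
\tag{7}
$$

The two terms in $f_j$ describe reheating and viscous stress. Define $k_j(t)$, for $j=x,y,z$, by

$$
\frac{d}{dt}(c_j\dot k_j)+J^{-2/3}\Big(2k_j+\frac23\sum_lk_l\Big)=f_j,\qquad k_j(0)=\dot k_j(0)=0 .
\tag{8}
$$

This is the linearized form of the scaling equations of [3,4]. Our main result is

$$
\boxed{\ \Delta_i(q_z,t)=4\pi\,\big[k_i(t)-k_z(t)\big]\;\eta\big(\mu_0-q_z^2/2,\,T_0\big)\ }
\tag{9}
$$

which holds in the following two senses.

**A.** For any trap frequencies and any $\eta$ and $\kappa$, both sides of equ. (9) start at order $t^3$, and their difference is $O(t^4)$.

**B.** To first order in dissipation, for every $t$ and every smooth weight $w(q_z)$ whose derivatives grow at most polynomially,

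$$
\left|\int dq_z\,q_zw\,\big[\Delta_i-4\pi(k_i-k_z)\eta_{\rm ax}\big]\right|
\le\omega_z^2\,C(t)\,I\,{\cal N}(w),\qquad
I^2=\int d^3q\,\frac{(\partial_x\eta_0)^2}{n_0}.
\tag{10}
$$

The function $C(t)$ depends only on $t$ and the trap frequencies, and stays finite as $\omega_z\to0$. The norm ${\cal N}(w)$ depends only on $w$, $n_0$ and $P_0$. Both are given in the appendix. At fixed time, transverse frequencies and weight, the error is therefore $O(\lambda^2)$. The weight can be concentrated around any point on the axis.

## IV. Exact results

### A. Early times

Equ. (1) implies

$$
\partial_t^2n=\sum_{jl}\nabla_j\nabla_l\,(nv_jv_l+P\delta_{jl}-\eta\sigma_{jl}).
$$

At $t=0$ both $\vec v$ and $\vec\nabla T$ vanish. Therefore $\partial_tP=0$ and $\partial_tv_j=\omega_j^2x_j$, as in ideal flow. The first viscous correction to the density is then $-\frac{t^3}{6}\sum_j\dot\sigma_j(0)\nabla_j^2\eta_0$. Equ. (8) gives $k_j=-\omega_j^2\dot\sigma_j(0)t^3/6+O(t^5)$, so that

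$$
Jn-n_0=\sum_jk_j\,\partial_j^2\eta_0+O(t^4).
\tag{11}
$$

Let $H=\int d^2q\,\eta_0$ and $H_2=\int d^2q\,q_i^2\eta_0$, and let a prime denote $\partial_z$. Equ. (5) gives $H'=-2\pi q_z\eta_{\rm ax}$. Spherical symmetry gives $q_i\partial_z\eta_0=q_z\partial_i\eta_0$, and an integration by parts yields $H_2'=-q_zH$. It follows that $H_2'''=-2H'-q_zH''$.

The perturbation (11) changes $\bar n$ by $k_zH''$ and $M_i$ by $2k_iH+k_zH_2''$. Thus, up to $O(t^4)$,

$$
\Delta_i=-k_zH''-\frac{2k_iH'+k_zH_2'''}{q_z}
=-\frac{2(k_i-k_z)H'}{q_z}=4\pi(k_i-k_z)\,\eta_{\rm ax}.
\tag{12}
$$

This proves statement A. The terms containing derivatives of $\eta_{\rm ax}$ cancel for any trap. The leading coefficient,

$$
k_x-k_z=-\frac{t^3}{9}(\omega_x^2-\omega_z^2)(2\omega_x^2+2\omega_z^2-\omega_y^2)+O(t^5),
$$

is nonzero if $x$ is the tightest direction and $\omega_x>\omega_z$. In Navier-Stokes theory the expansion from any anisotropic trap thus determines $\eta(\mu,T_0)$ uniquely for all $\mu\le\mu_0$, without any assumption that it is small.

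### B. Slices of a long cloud

For $\omega_z\to0$ at fixed $\mu_0$ and $T_0$, axial gradients vanish and the slices evolve independently. For a given slice write $\langle A\rangle_s=\omega_x\omega_y\int dx\,dy\,A$ and $p=\int d^2q\,P_0$. Define its scale factors $B_i$ and its residual velocity $u_i$ by

$$
\omega_i^2\langle nx_i^2\rangle_s=pB_i^2,\qquad v_i=\frac{\dot B_i}{B_i}x_i+u_i .
$$

Then $B_i^2=b_i^2M_i/p$, and the continuity equation implies $\langle nx_iu_i\rangle_s=0$. Let $W_i=\langle nu_i^2\rangle_s$. The conservation laws give

$$
\frac{d^2}{dt^2}\langle nx_i^2\rangle_s=2\langle nv_i^2+P+\delta\Pi_{ii}\rangle_s,\qquad
\Big\langle\frac32P+\frac12nv^2\Big\rangle_s=\frac32p .
$$

We insert $\langle nv_i^2\rangle_s=p\dot B_i^2/\omega_i^2+W_i$ and eliminate the pressure. The result is

$$
\frac{B_i\ddot B_i}{\omega_i^2}+\frac13\sum_{l=x,y}\frac{\dot B_l^2}{\omega_l^2}
=1+\frac1p\Big[\langle\delta\Pi_{ii}\rangle_s+W_i-\frac{W_x+W_y}{3}\Big].
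\tag{13}
$$

This equation is exact. Reheating is included through energy conservation, and departures from a linear velocity field enter the last two terms only quadratically.

## V. Viscous hydrodynamics: First order solution

### A. Linearized equations

We return to finite $\omega_z$. Label each fluid element by its initial value of $\vec q$, and write its position as $x_j=(b_j/\omega_j)(q_j+U_j)$. To first order its volume has grown by the factor ${\cal J}=J(1+\partial\cdot U)$, and $n=n_0/{\cal J}$.

The dissipative terms can be evaluated on the ideal flow, where $\vec\nabla T=0$, $\eta=\eta_0/J$ and $\sigma_{jl}=\sigma_j\delta_{jl}$. Equ. (2) then integrates to

$$
P={\cal J}^{-5/3}(P_0+h\eta_0).
\tag{14}
$$

Multiply the momentum equation by ${\cal J}b_j/\omega_j$. By equ. (3) its left side becomes $n_0[\partial_t(c_j\dot U_j)+J^{-2/3}(q_j+U_j)]$. On the right side we use the first order identity

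$$
{\cal J}\frac{b_j}{\omega_j}\nabla_j\phi=J\sum_l\partial_l\Big\{\big[(1+\partial\cdot U)\delta_{jl}-\partial_jU_l\big]\phi\Big\}.
$$

The zeroth order terms cancel by equ. (4), and we are left with

$$
n_0\,\partial_t(c_j\dot U_j)+J^{-2/3}(KU)_j=-f_j\,\partial_j\eta_0,
\tag{15}
$$

$$
(KU)_j=n_0U_j-\frac23\partial_j(P_0\,\partial\cdot U)-\sum_l\partial_l(P_0\,\partial_jU_l).
$$

The initial conditions are $U=\dot U=0$. The operator $K$ defines the symmetric form

$$
(V,KU)=\int d^3q\Big[n_0V\cdot U+\frac23P_0(\partial\cdot V)(\partial\cdot U)+P_0\sum_{jl}\partial_jV_l\,\partial_lU_j\Big].
\tag{16}
$$

The axial frequency enters through the inertia $c_z\ge\omega_z^{-2}$, which suppresses motion along $z$.

### B. The local viscosity

The general solution of equ. (15) depends on the equation of state, but we need only some of its moments. For a weight $w(q_z)$ and a function $\psi(\vec q)$ define

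$$
X_i=\int d^3q\,n_0q_iw'U_i,\qquad Y[\psi]=\int d^3q\,n_0\psi\,U_z,
$$

$$
\Lambda=\int d^3q\,w'\eta_0=2\pi\int dq_z\,q_zw\,\eta_{\rm ax}.
$$

The last equality follows from equ. (5).

Project equ. (15) on $V=q_iw'\hat e_i$. The source becomes $f_i\Lambda$, and

$$
(V,KU)=X_i+\int d^3q\,P_0\Big[\frac23w'\,\partial\cdot U+w'\partial_iU_i+q_iw''\partial_iU_z\Big].
$$

Integrating by parts with the help of equ. (4), we find

$$
\int d^3q\,P_0w'\partial_iU_i=X_i,\qquad
\int d^3q\,P_0w'\partial_zU_z=\int d^3q\,(n_0q_zw'-P_0w'')U_z,
$$

$$
\int d^3q\,P_0q_iw''\partial_iU_z=\int d^3q\,(n_0q_i^2-P_0)w''U_z .
$$

The projected equation is therefore

$$
\frac{d}{dt}(c_i\dot X_i)+J^{-2/3}\Big[2X_i+\frac23(X_x+X_y)\Big]=f_i\Lambda-J^{-2/3}Y[\psi_i],
\tag{17}
$$

$$
\psi_i=\frac23q_zw'+\Big(q_i^2-\frac{5P_0}{3n_0}\Big)w'' .
$$

The observable is $\int dq_z\,q_zw\Delta_i=\int d^3q\,Jn\,(q_i^2w'-q_zw)$. This is a sum over fluid elements, whose comoving positions are $q+U$. Expanding in $U$ gives

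$$
\int dq_z\,q_zw\,\Delta_i=2X_i+Y[\chi_i],\qquad \chi_i=q_i^2w''-(q_zw)' .
\tag{18}
$$

Let $R_i=X_i-k_i\Lambda$. Subtracting $\Lambda$ times equ. (8) from equ. (17) removes the source $f_i\Lambda$:

$$
\frac{d}{dt}(c_i\dot R_i)+J^{-2/3}\Big[2R_i+\frac23(R_x+R_y)\Big]
=-J^{-2/3}\Big(Y[\psi_i]-\frac23k_z\Lambda\Big).
\tag{19}
$$

By equ. (18), the integral on the left side of equ. (10) equals

$$
2R_i+Y[\chi_i]+2k_z\Lambda .
\tag{20}
$$

Every term here is driven by axial motion. The appendix shows that $Y$ and $k_z$ are bounded by $\omega_z^2$ times explicit constants, and propagates this bound through equ. (19). This proves statement B.

There is no error at any $\lambda$ in two cases.

* If $\eta_0=\tau P_0$ with constant $\tau$, then $U_j=\tau k_jq_j$ solves equ. (15). The density perturbation is $\sum_jk_j\partial_j^2\eta_0$, and equ. (12) applies at all times.
* If $w=q_z$, then the projections on the three fields $q_j\hat e_j$ form a closed system, which is equ. (8) multiplied by $\int d^3q\,\eta_0$. Equ. (20) vanishes, and the rms radii satisfy

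$$
\frac{\delta\langle x_j^2\rangle}{2\langle x_j^2\rangle}=k_j(t)\,\frac{\int d^3q\,\eta_0}{\int d^3q\,P_0}.
\tag{21}
$$

The cloud average law found numerically in [2] is thus exact at first order. It is the special case of equ. (9) obtained by integrating over the whole axis with weight $q_z^2$.

### C. The limit $\lambda\to0$

Equ. (13) gives a second derivation for $\lambda\to0$, which does not require the Navier-Stokes form of the stress. Suppose only that the first order stress of a fluid element depends on its own thermodynamic state and strain history. The ideal strain rate is uniform, so $J\delta\Pi_{ii}=S_i(\mu,t)$ for some function $S_i$.

Let $L_i$ be the linearization of the left side of equ. (13) in the variables $\delta B_l/b_l=\delta M_l/(2p)$. It does not depend on $q_z$, and $W_i$ is of second order. Thus $L_i[\delta M/2]=\int d^2q\,S_i$.

Now apply $-q_z^{-1}\partial_z$. Since $\bar n=2\pi P_{\rm ax}$ is conserved in this limit, equ. (5) gives $L_i[\Delta/(2\bar n)]=S_{i,\rm ax}/P_{\rm ax}$. Equivalently, the measurable quantities

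$$
{\cal B}_i^2=b_i^2\Big(1+\frac{\Delta_i}{\bar n}\Big)=-\frac{b_i^2\,\partial_zM_i}{q_z\bar n}
$$

obey, to first order,

$$
\frac{{\cal B}_i\ddot{\cal B}_i}{\omega_i^2}+\frac13\sum_{l=x,y}\frac{\dot{\cal B}_l^2}{\omega_l^2}=1+\frac{S_{i,\rm ax}}{P_{\rm ax}} .
\tag{22}
$$

Each point on the axis has its own scaling equation, driven by the stress at that point.

For an axially symmetric trap and a Navier-Stokes fluid this equation can be solved in closed form. Put $\tau=\eta_{\rm ax}/P_{\rm ax}$ and $b=b_x=b_y$. Then $\sigma_i=2\dot b/(3b)$, and equ. (22) can be written as

$$
\frac{d}{d{\cal B}}\big({\cal B}^{4/3}\dot{\cal B}^2\big)=2\omega_\perp^2{\cal B}^{1/3}-\frac43\omega_\perp^2\tau\,\dot{\cal B}\,{\cal B}^{-2/3}.
$$

At zeroth order $\dot b^2=\frac32\omega_\perp^2s$, with $s=1-b^{-4/3}$. At first order, and at a fixed value $b$ of the scale factor,

$$
\delta(\dot{\cal B}^2)=-\frac43\omega_\perp^2\tau\,b^{-4/3}\int_1^b db_1\,\dot b_1\,b_1^{-2/3}.
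$$

This value is reached with a delay $-\int db\,\delta(\dot{\cal B}^2)/(2\dot b^3)\equiv\tau G(b)$. Changing variables to $s$, we obtain

$$
G(b)=\frac14\int_0^s\frac{ds_1}{s_1^{3/2}(1-s_1)^{3/4}}\int_0^{s_1}\frac{s_2^{1/2}\,ds_2}{(1-s_2)^{5/4}}
=\frac16\int_0^s\frac{{}_2F_1\big(1,\frac54;\frac52;s_1\big)}{1-s_1}\,ds_1 .
\tag{23}
$$

Hence $k_x=k_y=-G\dot b/b$. At early times this gives $-\omega_\perp^4t^3/9$, in agreement with Sect. IV A. At late times $G=\frac43\ln b+O(1)$. Since $G>0$ for all $b>1$, equ. (9) can be inverted at any expansion time.

In terms of the column density $n_c(x,z)$ in the laboratory, the inversion is

$$
\frac{\eta}{P}\bigg|_{(0,0,z/b_z),\ t=0}
=\frac{b}{2\dot b\,G(b)}\left[1+\frac{\frac{\partial}{\partial z}\int dx\,x^2n_c}{A_R^2\,z\int dx\,n_c}\right],
\tag{24}
$$

where $A_R=\lambda b/b_z$ is the ideal aspect ratio, evaluated for the actual trap. The calibration of the image cancels in this ratio.

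A calibrated image also gives $P_{\rm ax}=\bar n/(2\pi)$ and $n_{\rm ax}=-\partial_z\bar n/(2\pi q_z)$ [14]. One image therefore yields $\alpha_n$ as a function of $P/n^{5/3}$, with no thermometry.

To indicate the size of the signal, the series for equ. (23) gives $G(3)\simeq0.34$. At this time $\Delta_i/\bar n\simeq-0.25\,\omega_\perp\tau$. The simulations in [2] use $\omega_\perp\tau/3=0.066$, which corresponds to a 5% effect.

## VI. Viscous hydrodynamics: Further consequences

### A. Second order terms

For $\lambda\to0$ we can also control the first neglected order in the viscosity. In a given slice let $\bar\tau=H/p$ and $\eta_\perp=\eta_0-\bar\tau P_0$. The first order displacement is $U_i=\bar\tau k_iq_i+U_i^\perp$, where $U^\perp$ solves equ. (15) with $\eta_0$ replaced by $\eta_\perp$.

Because $\int d^2q\,\eta_\perp=0$, the slice version of equ. (17) gives $\int d^2q\,n_0q_iU_i^\perp=0$. Hence $u_i=(b_i/\omega_i)\dot U_i^\perp$. Equ. (14) shows that heating changes $\langle\eta\rangle_s$ by $h\int d^2q\,\eta_0(\partial\eta/\partial P)_n$, with the derivative evaluated in the initial state. Through second order, the right side of equ. (13) is then

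$$
1-\bar\tau\,\sigma_i[B]-\frac{\sigma_ih}{p}\int d^2q\,\eta_0\Big(\frac{\partial\eta}{\partial P}\Big)_n+\frac{r_i}{p}.
\tag{25}
$$

Here $\sigma_i[B]$ is the strain rate (7) formed from the $B_l$, and

$$
r_i=W_i-\tfrac13(W_x+W_y)-\langle\eta\,\sigma_{ii}[u]\rangle_s .
$$

Let $I_\perp^2=\int d^2q\,(\partial_x\eta_\perp)^2/n_0$. The energy estimate (A2), applied to one slice, gives $W_x+W_y\le I_\perp^2\Phi^2$, with $\Phi(t)$ defined there. Moreover,

$$
|\langle\eta\nabla_lu_l\rangle_s|=\Big|\int d^2q\,\dot U_l^\perp\,\partial_l\eta_\perp\Big|\le I_\perp(W_l/c_l)^{1/2}.
$$

Together these imply

$$
|r_i|\le\frac23I_\perp^2\,\Phi\,\Big[\Phi+2\big(c_x^{-1}+c_y^{-1}\big)^{1/2}\Big].
\tag{26}
$$

No term in equ. (25) involves $\kappa$, so heat conduction first affects the slice widths at third order. The last two terms vanish for $P=nT$ and $\eta\propto n$, as they must for the scaling solution of [2,3].

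### B. Functional form of the viscosity and the corona

Ref. [2] compared $\eta\propto n$ with $\eta\propto n^2/T^{3/2}$, using $P=nT$ and equal values of $\langle\alpha_n\rangle$. By equ. (21) the rms radii of these two clouds are identical at first order. The difference of about 25% in the viscous delay reported there cannot be a first order effect in the rms radii.

The local observable separates the two cases already at first order:

$$
\frac{\Delta_i}{\bar n}=\frac{2(k_i-k_z)\langle\alpha_n\rangle}{T_0}\times
\begin{cases}1, & \eta\propto n,\\[2pt] 2^{3/2}\,e^{-q_z^2/(2T_0)}, & \eta\propto n^2/T^{3/2}.\end{cases}
$$

Next suppose that the physical viscosity is cut off below a chemical potential $\mu_c$. As $\mu_c\to-\infty$, the cloud integral in equ. (21) diverges as $\frac{4\pi}{3}\eta_\infty[2(\mu_0-\mu_c)]^{3/2}$.

In contrast, the corona adds the same constant to $H(q_z)$ in every slice whose axis lies inside the cutoff region. The derivative in equ. (6) removes this constant. For $\lambda\to0$ the first order value of $\Delta_i$ in these slices is therefore exactly independent of the position and shape of the cutoff.

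### C. Stress relaxation and the superfluid phase

Equ. (22) applies to models in which the stress relaxes to its Navier-Stokes value in a finite time [2,18], treated to first order in the stress. A sequence of images then determines $S_i(\mu,t)$ itself, which allows the constitutive relation to be tested at each $\mu$.

Equ. (22) also applies below $T_c$, where we use three known properties of two-fluid hydrodynamics at unitarity:

* The flow (3), with $\vec v_n=\vec v_s$, is an exact ideal solution [19].
* The dissipative stress is $-\eta\,\sigma_{jl}[v_n]$, because the bulk viscosities $\zeta_1$ and $\zeta_2$ vanish [16].
* If $\vec v$ is the mass current divided by the density, then the ideal stress tensor and the relation between energy and pressure differ from their one-fluid forms only by terms quadratic in $\vec v_n-\vec v_s$ [9].

The counterflow is generated by dissipation and is of first order. It therefore adds only second order terms to equ. (13), just as $W_i$ does. Equs. (22) and (24) are unchanged, and for $\lambda\to0$ a cloud with a superfluid core gives $\eta$ on both sides of the transition. The bounds (10) and (26) have been derived only for the normal phase.

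## VII. Conclusions and outlook

We have shown that an expanding unitary Fermi gas determines its local shear viscosity, and not only the cloud average. The explicit inversion is equ. (9), or equ. (24) for a long axially symmetric cloud. It includes reheating, holds for any scale invariant equation of state, and contains the cloud average law of [2] as a special case. Unlike the reconstructions in [6,7,9], it requires neither a temperature scan nor a parametrization of the viscosity. At first order and for $\lambda\to0$, it also requires no choice of cutoff.

The result has limitations. Statement A is exact in the viscosity, but Navier-Stokes theory describes a real gas only at times longer than the stress relaxation time. Statement B is perturbative in the viscosity, and its bound is not uniform in time or in the axial resolution. The signal is a few percent, and is obtained by differentiating or weighting the data. We have not studied the precision that an experiment can reach.

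The main remaining problem is the kinetic description of the corona. The cancellation in Sect. VI B assumes a local constitutive relation, and the constants $I$ and $I_\perp$ in the error bounds do depend on the cutoff. Free streaming is not local. If it makes the effective cutoff depend on the axial chemical potential $\mu$, then equ. (9) returns $\eta-\eta_\infty\,d\mu_c/d\mu$.

For a rough estimate, in the spirit of [20], one can place the cutoff where the mean free path, $\propto e^{-\mu_c/T_0}$, equals the density scale height, $\propto(\mu-\mu_c)^{-1/2}$. This gives $d\mu_c/d\mu=1/(1+2\ell)$, with $\ell=(\mu-\mu_c)/T_0$. The bias would then decrease as the hydrodynamic core grows, whereas the corona term in the cloud integral grows as $\ell^{3/2}$. This estimate is not a derivation, and it should be tested against solutions of the Boltzmann equation.

## Appendix A: Error estimates

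We first show that $K$ is non-negative, following the standard energy principle [21]. In this appendix integrals without a measure are over $d^3q$. Two integrations by parts give

$$
\int P_0\sum_{jl}\partial_jU_l\,\partial_lU_j=\int\Big[P_0(\partial\cdot U)^2+2(\partial\cdot U)\,U\cdot\partial P_0+\sum_{jl}U_jU_l\,\partial_j\partial_lP_0\Big].
$$

Equ. (4) implies $\partial_j\partial_lP_0=-n_0\delta_{jl}+q_jq_l\,\partial n_0/\partial\mu$. Therefore

$$
(U,KU)=\int\Big[\frac53P_0(\partial\cdot U)^2-2n_0(\partial\cdot U)(q\cdot U)+\frac{\partial n_0}{\partial\mu}(q\cdot U)^2\Big].
\tag{A1}
$$

The integrand is non-negative, because the adiabatic bulk modulus $\frac53P$ is at least as large as the isothermal one, $n^2/(\partial n/\partial\mu)_T$. In particular, the form (16) obeys the Cauchy-Schwarz inequality.

Define the energy of the perturbation,

$$
E=\frac12\sum_jc_j\int n_0\dot U_j^2+\frac12J^{-2/3}(U,KU).
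$$

Equ. (3) shows that all $b_j$ increase, so $\dot c_j\ge0$ and $\dot J\ge0$. Multiplying equ. (15) by $\dot U_j$, summing and integrating, we get

$$
\dot E\le-\sum_jf_j\int\dot U_j\,\partial_j\eta_0\le\sqrt{2E}\;I\,\Big(\sum_j\frac{f_j^2}{c_j}\Big)^{1/2}.
$$

Since $E(0)=0$,

$$
\sqrt{2E}\le I\,\Phi(t),\qquad \Phi(t)=\int_0^tdt'\Big(\sum_j\frac{f_j^2}{c_j}\Big)^{1/2}.
\tag{A2}
$$

The same argument applies to a single slice at $\omega_z=0$.

For a scalar function $\psi$ define

$$
\|\psi\|^2=(\psi\hat e_z,K\psi\hat e_z)=\int\Big[n_0\psi^2+\frac53P_0(\partial_z\psi)^2\Big].
$$

Projecting equ. (15) on $\psi\hat e_z$ and using equ. (A2) gives

$$
\Big|\frac{d}{dt}\big(c_z\dot Y[\psi]\big)\Big|
=\Big|J^{-2/3}(\psi\hat e_z,KU)+f_z\int\psi\,\partial_z\eta_0\Big|
\le I\,\|\psi\|\,\big(J^{-1/3}\Phi+|f_z|\big).
$$

We integrate twice and use $1/c_z\le\omega_z^2$:

$$
|Y[\psi]|\le\omega_z^2\,I\,\|\psi\|\,\Psi(t),\qquad
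\Psi(t)=\int_0^tdt'\,(t-t')\big(J^{-1/3}\Phi+|f_z|\big)_{t'} .
\tag{A3}
$$

Apply this estimate to the special source $\eta_0=P_0$, for which $U_j=k_jq_j$, and take $\psi=q_z$. In that case $I^2=\int P_0$, $Y=k_z\int P_0$ and $\|q_z\|^2=\frac83\int P_0$. It follows that $|k_z|\le\sqrt{8/3}\,\omega_z^2\Psi$.

For a general source we also have $|\Lambda|=|\int q_xw'\partial_x\eta_0|\le I\,\|q_xw'\|$. Set

$$
{\cal N}(w)=\|\psi_x\|+\|\chi_x\|+4\,\|q_xw'\| .
\tag{A4}
$$

These norms are unchanged under $x\leftrightarrow y$. Both $|Y[\psi_i]-\frac23k_z\Lambda|$ and $|Y[\chi_i]+2k_z\Lambda|$ are then at most $\omega_z^2I\Psi{\cal N}(w)$.

Finally, we repeat the energy argument for equ. (19), with

$$
E_R=\frac12\sum_{i=x,y}c_i\dot R_i^2+J^{-2/3}\Big[R_x^2+R_y^2+\frac13(R_x+R_y)^2\Big].
$$

This gives

$$
\sqrt{2E_R}\le\omega_z^2\,I\,{\cal N}(w)\int_0^tdt'\,J^{-2/3}\big(c_x^{-1}+c_y^{-1}\big)^{1/2}\Psi .
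$$

Since $R_i^2\le J^{2/3}E_R$, the expression (20) satisfies the bound (10) with

$$
C(t)=\Psi(t)+\sqrt2\,J^{1/3}(t)\int_0^tdt'\,J^{-2/3}\big(c_x^{-1}+c_y^{-1}\big)^{1/2}\Psi .
\tag{A5}
$$

All functions in this formula are built from the solution of equ. (3), and they have finite limits as $\omega_z\to0$.
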